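\documentclass[nofootinbib,preprint,a4paper,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Bc}{\mathcal{B}_{c\overline 3}}
\newcommand{\Bt}{\mathcal{B}_{10}}
\newcommand{\Lc}{\Lambda_c^+}
\newcommand{\Xp}{\Xi_c^+}
\newcommand{\Xz}{\Xi_c^0}
\newcommand{\Kb}{\overline K^0}
\newcommand{\Tra}{\mathrm{tr}}

\begin{document}

\title{Topological amplitudes of $\Bc\to\Bt M$ decays\\ and $SU(3)_F$ breaking to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flavor symmetry is the main tool for relating hadronic charm decays, and its breaking is large.
We determine the independent amplitudes of any system of such decays at every order in the strange quark mass, without the K\"orner-Pati-Woo theorem.
At each order, every $SU(3)_F$ amplitude sum rule is the sum of an isospin rule and a $U$-spin rule of that order, and a closed formula gives the number of independent amplitudes.
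The 55 decays $\Bc\to\Bt M$ have 5, 22, 37 and 41 amplitudes through orders zero, one, two and three, and higher orders add none.
We give a minimal topological basis in linear breaking.
The $SU(3)_F$ breaking part of the quark loop is exactly degenerate with exchange diagrams, so it cannot be extracted from data, contrary to an earlier proposal.
This remains true if the K\"orner-Pati-Woo theorem is imposed.
Finally, exactly 18 independent rate sum rules hold through first order, and we list them.
\end{abstract}

\maketitle

\section{Introduction}

Decays of an antitriplet charmed baryon $\Bc$ into a decuplet baryon $\Bt$ and a pseudoscalar nonet meson $M$ involve few amplitudes in the $SU(3)_F$ limit \cite{Geng19,Hsiao}.
This makes them suitable for studying how the symmetry is broken.
Ref.~\cite{Wang} combined linear breaking with the K\"orner-Pati-Woo (KPW) theorem \cite{Korner,PW} and described all channels by ten topological amplitudes.
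It proposed to fit them to data and thereby obtain $L^{(1)}$, the difference between the $s$ and $d$ quark loops.
The KPW theorem has since been questioned \cite{Lai,WLY}.
In the $SU(3)_F$ limit it predicts equal decay asymmetries for $\Lc\to\Delta^{++}K^-$ and $\Lc\to\Sigma^*\pi$, whereas the values quoted in Ref.~\cite{WLY} are $0.55\pm0.04$ and $-0.87\pm0.07$.
A treatment that does not rely on this theorem is therefore needed.

For the full group $SU(3)_F$, breaking has mostly been studied at first order and for one system at a time, for instance in $D$ meson decays \cite{GR,HJS,MNS}.
More is known for its subgroups.
Isospin sum rules for charmed baryons are given in Ref.~\cite{Luo}, and $U$-spin amplitude sum rules can be generated at any order \cite{GGS,GS,FlaSR}.
Rate sum rules free of first-order $U$-spin breaking were obtained in Refs.~\cite{GGPS,Wen}.
These results leave open what the full group adds to its subgroups.

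In this work, we answer this question for the amplitudes of all hadronic charm decays and at all orders.
The constraints of $SU(3)_F$ through order $n$ are exactly those of isospin together with those of $U$-spin through order $n$.
The proof gives an explicit basis and a counting formula, with or without the CP-violating terms.
We then construct the complete first-order amplitudes of the $\Bc\to\Bt M$ decays.
The ten amplitudes of Ref.~\cite{Wang} span an eight-dimensional subspace of this 22-dimensional space, and $L^{(1)}$ can be given any value without changing an observable.
We also find all rate sum rules of these decays that survive first-order breaking.
All results are analytic, and no fit is performed.

Sec.~\ref{all} treats an arbitrary order of breaking.
Sec.~\ref{lin} gives the topological amplitudes in linear breaking, Sec.~\ref{rate} derives the rate sum rules, and Sec.~\ref{sum} summarizes.

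\section{Decay amplitudes at arbitrary order in $SU(3)_F$ breaking}\label{all}

We neglect isospin breaking and electroweak penguins, and number the flavors $u,d,s$ as $1,2,3$.
The current-current operators of the weak Hamiltonian \cite{BBL} have the flavor tensor
\begin{equation}
H^k_{ij}=u_i\,h^k_j,\qquad u=(1,0,0),\qquad h^k_j=V_{cj}^*V_{uk}\quad (j,k=d,s),
\end{equation}
with all other entries of $h$ zero.
The penguin operators carry the factor $-V_{cb}^*V_{ub}=\Tra\,h$, so their flavor tensor is a contraction of $H$.
Every decay amplitude is thus linear in $h$.

We treat two cases together, labeled by $\chi$.
For $\chi=1$, $h$ is a general $2\times2$ matrix, and each singly Cabibbo-suppressed (SCS) channel has two hadronic amplitudes.
For $\chi=0$ we neglect $V_{cb}^*V_{ub}$, so that $h$ is traceless and each SCS channel has one.
The Cabibbo-favored (CF) and doubly Cabibbo-suppressed (DCS) channels have one in both cases.
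The strange quark mass enters through the spurion $S=\mathrm{diag}(0,0,1)$, and ``order'' means the number of insertions of $S$.

Let the initial and final states fill arbitrary $SU(3)_F$ representations, and fix the partial wave or kinematic point.
The hadronic amplitudes of all channels form a linear map from $h$ to the operators that take the initial flavor space to the final one.
Consider three spaces of such maps:
\begin{itemize}
\item $V_n$ consists of the $SU(3)_F$ covariants linear in $H$ and of degree at most $n$ in $S$.
\item $V^U_n$ consists of the charge-conserving $U$-spin covariants linear in $h$ and of degree at most $n$ in $S$.
\item $V^I$ consists of the maps with the hypercharge and isospin of the weak operators. The isospin is $1$ for $c\to us\bar d$, $\frac12$ for $c\to us\bar s$, $\frac12$ or $\frac32$ for $c\to ud\bar d$, and $0$ or $1$ for $c\to ud\bar s$.
\end{itemize}
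We will prove that, for every $n\ge0$ and for both values of $\chi$,
\begin{equation}\label{main}
V_n=V^I\cap V^U_n .
\end{equation}
An amplitude sum rule is a linear form that vanishes on the space in question.
Eq.~\eqref{main} therefore says that each $SU(3)_F$ sum rule valid through order $n$ is an isospin sum rule plus a $U$-spin sum rule valid through order $n$.

The inclusion $V_n\subset V^I\cap V_n^U$ holds because $S$ is an isospin singlet and $u$ is a $U$-spin singlet.
For the converse, decompose the space of operators into irreducible representations $(p,q)$ with multiplicities $m_{p,q}$, counting a created quark as $(1,0)$.
Each of the three spaces is a direct sum over these components.
It suffices to prove Eq.~\eqref{main} for the corresponding spaces $W_n$, $W^U_n$ and $W^I$ of maps into a single $(p,q)$.

We first find the dimension of $W^I$.
The representation $(p,q)$ contains exactly one isomultiplet for each pair of integers $0\le\mu\le p$, $0\le\nu\le q$.
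Its isospin is $(\mu+\nu)/2$ and its hypercharge is $\mu-\nu-2(p-q)/3$.
The CF, SCS and DCS operators have hypercharge $-2/3$, $1/3$ and $4/3$.
Hence $p-q=1+3r$ with integer $r$, and the required isomultiplets are
\begin{equation}
\begin{array}{c|ccccc}
 &\ {\rm CF},\,I=1\ &\ {\rm SCS},\,I=\frac12\ &\ {\rm SCS},\,I=\frac32\ &\ {\rm DCS},\,I=0\ &\ {\rm DCS},\,I=1\\ \hline
(\mu,\nu)\ &(1+r,1-r)&(1+r,-r)&(2+r,1-r)&(1+r,-1-r)&(2+r,-r)
\end{array}
\end{equation}
Each pair in the allowed range adds one to $\dim W^I$, except that the second pair adds $1+\chi$.
Only $r=-2,-1,0,1$ can contribute.
The resulting representations and dimensions are the first two columns of Table~\ref{cov}.

\begin{table}
\caption{A basis of $W^I$ for every representation in which this space is nonzero ($k=0,1,2,\ldots$). Each entry is multiplied by the common factor of its row. Entries in square brackets are present only for $\chi=1$.}\label{cov}
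\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline\hline
$(p,q)$&$\dim W^I$&$n_0$&factor&order $n_0$&order $n_0+1$&order $n_0+2$\\\hline
$(1,0)$&$1+\chi$&$0$&$x_u$&$[\Tra\,h]$&$\Tra(hS)$&\\
$(0,2)$&$3+\chi$&$0$&$1$&$D_0Q$&$D_0Q_S,\ [D_u\Tra\,h]$&$D_u\Tra(hS)$\\
$(k+2,k+1)$&$4+\chi$&$k$&$x_u\sigma^k$&$PQ$&$P_SQ,\ PQ_S,\ [\sigma\,\Tra\,h]$&$P_SQ_S$\\
$(k+1,k+3)$&$5+\chi$&$k+1$&$\sigma^k$&$D_uPQ,\ \sigma D_0Q$&$D_uP_SQ,\ D_uPQ_S,\ [D_u\sigma\,\Tra\,h]$&$D_uP_SQ_S$\\
$(k+4,k)$&$2$&$k+1$&$x_uD_\beta\sigma^k$&$P$&$P_S$&\\
$(k,k+5)$&$2$&$k+2$&$D_uD_\alpha\sigma^k$&$Q$&$Q_S$&\\
\hline\hline
\end{tabular}
\end{table}

Next we construct a basis of $W^I$ from $SU(3)_F$ covariants.
We realize $(p,q)$ as the polynomials of degree $p$ in quark variables $x=(x_u,x_d,x_s)$ and degree $q$ in antiquark variables $y=(y_u,y_d,y_s)$, modulo multiples of $x\cdot y$.
By homogeneity we may set
\begin{equation}
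x=(x_u,1,X),\qquad y=(y_u,-Y,1).
\end{equation}
A linear function of $h$ is fixed by its values on the matrices
\begin{equation}
h^k_j=\alpha_j\beta_k,\qquad \alpha=(0,-t,1),\qquad \beta=(0,1,t').
\end{equation}
For $\chi=0$ we take $t'=t$, and these matrices then span the traceless ones.
The invariants that we need without $S$ are $u\cdot x=x_u$ and
\begin{equation}\label{b0}
P=\alpha\cdot x=X-t,\qquad Q=\beta\cdot y=t'-Y,\qquad \Tra\,h=t'-t,\qquad D_0=\det(u,\alpha,y)=Y-t .
\end{equation}
Those with one $S$ are
\begin{align}\label{b1}
&\sigma=ySx=X,\qquad P_S=\alpha Sx=X,\qquad Q_S=yS\beta=t',\qquad \Tra(hS)=t',\nonumber\\
&D_u=\det(u,Sy,y)=Y,\qquad D_\alpha=\det(\alpha,y,Sy)=y_ut,\qquad D_\beta=\det(x,\beta,Sx)=x_uX .
\end{align}
Every entry of Table~\ref{cov} is linear in each of $u$, $\alpha$ and $\beta$, and has degrees $(p,q)$ in $(x,y)$.
An entry of order $n$ contains $n$ factors of $S$, so it belongs to $W_n\subset W^I$.
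In each row, either $x_u$ or $y_u$ is absent from all entries.
A nonzero polynomial that lacks one of these variables is not a multiple of $x\cdot y$, and $U$-spin transformations preserve this property.
We can therefore treat the entries as ordinary polynomials.

Now apply the complexified $U$-spin transformation
\begin{equation}
x_s\to x_s+\tau x_d,\qquad \beta_s\to\beta_s+\tau\beta_d,\qquad y_d\to y_d-\tau y_s,\qquad \alpha_d\to\alpha_d-\tau\alpha_s .
\end{equation}
It shifts each of $X,Y,t,t'$ by $\tau$.
On a $U$-spin covariant, it has the same effect as replacing $S$ by
\begin{equation}
(1-\tau J)S(1+\tau J)=S+\tau J,
\end{equation}
where $J$ has the single nonzero entry $J_{32}=1$.
Thus a shifted element of $W^U_n$ has degree at most $n$ in $\tau$.

The factors in Eq.~\eqref{b0} are unchanged by the shift, and each factor in Eq.~\eqref{b1} becomes linear in $\tau$.
An entry of order $n$ therefore has degree exactly $n$ in $\tau$.
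Apart from a common power of $x_u$ or $y_u$, its leading coefficient is the product of its factors from Eq.~\eqref{b0}.
In the cells of Table~\ref{cov} with more than one entry, these coefficients are
\begin{equation}
\{Y-t,\ [t'-t]\},\qquad \{t'-Y,\ X-t,\ [t'-t]\},\qquad \{(X-t)(t'-Y),\ (Y-t)(t'-Y)\}.
\end{equation}
Each set is linearly independent, and it remains so at $t'=t$ once the bracketed element is dropped.
Consequently, the degree in $\tau$ of any nontrivial combination of entries equals the highest order that occurs in it.
In particular, the entries of a row are linearly independent.
Their number is $\dim W^I$, so they form a basis of $W^I$.
An element of $W^I\cap W^U_n$ has degree at most $n$ in $\tau$, so it contains only entries of order at most $n$ and lies in $W_n$.
This proves Eq.~\eqref{main}.

The proof also shows that the entries of order at most $n$ form a basis of $W_n$.
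Write $d_n=\dim V_n$ and $d_{-1}=0$.
Counting the entries gives, with a formal variable $\epsilon$,
\begin{align}\label{count}
\sum_{n\ge0}(d_n-d_{n-1})\epsilon^n={}&m_{1,0}(\chi+\epsilon)+m_{0,2}\big[1+(1+\chi)\epsilon+\epsilon^2\big]
+\sum_{k\ge0}\epsilon^k\Big\{m_{k+2,k+1}\big[1+(2+\chi)\epsilon+\epsilon^2\big]\nonumber\\
&+m_{k+1,k+3}\,\epsilon\big[2+(2+\chi)\epsilon+\epsilon^2\big]+m_{k+4,k}\,\epsilon(1+\epsilon)+m_{k,k+5}\,\epsilon^2(1+\epsilon)\Big\}.
\end{align}

For the $\Bc\to\Bt M$ decays the operators transform as $3\otimes10\otimes(8\oplus1)$, with the multiplicities given in Table~\ref{dim}.
We obtain
\begin{equation}\label{dn}
(d_0,d_1,d_2,d_3)=(5,22,37,41)\quad(\chi=0),\qquad (d_0,d_1,d_2,d_3)=(6,28,46,50)\quad(\chi=1),
\end{equation}
and $V_n=V^I$ for $n\ge3$.
For $\chi=0$, the 55 amplitudes obey 50, 33, 18 and 14 sum rules through orders $0$, $1$, $2$ and $3$.
The last 14 are the isospin rules.

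\begin{table}
\caption{Multiplicities and numbers of independent amplitudes for $\chi=0$. Here $M$ is the meson nonet and $P_8$ is the meson octet. In all three systems $d_n=d_3$ for $n>3$.}\label{dim}
\begin{tabular}{|c|c|ccccccc|cccc|}
\hline\hline
system&channels&$m_{1,0}$&$m_{0,2}$&$m_{2,1}$&$m_{3,2}$&$m_{1,3}$&$m_{4,0}$&$m_{5,1}$&$d_0$&$d_1$&$d_2$&$d_3$\\\hline
$\Bc\to\Bt M$&55&1&1&4&2&1&3&1&5&22&37&41\\
$\Bc\to\mathcal B_8M$&58&4&4&5&1&2&1&0&9&33&49&52\\
$D\to P_8P_8$&26&2&1&2&1&1&0&0&3&13&20&22\\
\hline\hline
\end{tabular}
\end{table}

The last row of Table~\ref{dim} provides a check.
It gives $26-13=13$ first-order rules, one of which is $\mathcal A(D_s^+\to\pi^+\pi^0)=0$.
This leaves twelve rules among the other channels, the number found by direct computation in Ref.~\cite{GR}.
Eight of them were classified there as pure $SU(3)$ rules.
By Eq.~\eqref{main}, they too are combinations of isospin and $U$-spin rules once $\pi^0$ and $\eta_8$ are resolved into $U$-spin eigenstates.

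\section{Topological amplitudes in the linear $SU(3)_F$ breaking}\label{lin}

We now take $\chi=0$ and use the conventions of Ref.~\cite{Wang}.
The antisymmetric tensor $(\Bc)_{ij}$ has the components $\Lc$, $\Xp$, $\Xz$ for $ij=12,13,23$.
The meson $M^i_j$ has quark content $q_i\bar q_j$, with $\pi^0=(u\bar u-d\bar d)/\sqrt2$, $\eta_8=(u\bar u+d\bar d-2s\bar s)/\sqrt6$ and $\eta_1=(u\bar u+d\bar d+s\bar s)/\sqrt3$.
The component $\Bt^{ijk}$ is the baryon $q_iq_jq_k$ divided by the square root of the number of distinct orderings of $ijk$.
The amplitude is
\begin{align}\label{top}
\mathcal A=(\Bc)_{ij}\Big\{&h^j_l\big[E'M^i_m\Bt^{1lm}+E_MM^l_m\Bt^{i1m}+E_BM^1_m\Bt^{ilm}+E_SM^m_m\Bt^{i1l}\big]\nonumber\\
&+h^m_l\big[C'M^j_m\Bt^{i1l}+T\,M^1_m\Bt^{ijl}+C\,M^l_m\Bt^{ij1}\big]+L\,h^l_l\,M^j_m\Bt^{i1m}\Big\}.
\end{align}
Inserting one $S$ on a quark line amounts to replacing each coefficient $G$, inside the sums, by
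\begin{equation}
G+G^{(i)}\delta_{i3}+G^{(j)}\delta_{j3}+G^{(l)}\delta_{l3}+G^{(m)}\delta_{m3}.
\end{equation}
The superscripts name the lines.
Our $(l),(j),(m),(i)$ are called $(1),(2),(3),(4)$ in Ref.~\cite{Wang}, so $L^{(l)}$ is the loop amplitude $L^{(1)}$.

The diagrams $T$, $C$ and $L$ do not contribute in the symmetry limit.
They enter only through $T^{(j)}-T^{(i)}$, $C^{(j)}-C^{(i)}$ and $L^{(l)}$.
The first two are emission amplitudes, generated for example by $\Xi_c$--$\Xi_c'$ mixing \cite{Geng22}, and were not included in Ref.~\cite{Wang}.
Eq.~\eqref{top} thus has $5\times5+3=28$ parameters.
We set six of them to zero,
\begin{equation}\label{gauge}
L^{(l)}=T^{(j)}-T^{(i)}=C^{(j)}-C^{(i)}=C'^{(j)}=E'^{(i)}=E_M^{(i)}=0,
\end{equation}
and show below that nothing is lost.

For $G=E',E_M,E_B,E_S$ define
\begin{equation}
G_1=G+G^{(l)},\qquad G_2=G,\qquad G_3=G+G^{(l)}+G^{(j)},\qquad G_4=G+G^{(j)},
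\end{equation}
and define $C'_{1},\ldots,C'_{4}$ in the same way with $(m)$ in place of $(j)$.
With $\rho=1,\ldots,4$, convenient combinations are
\begin{align}\label{par}
&e_\rho=(E_M)_\rho,\qquad f_\rho=E'_\rho+(E_B)_\rho,\qquad c_\rho=C'_\rho,\qquad b_1=(E_B)_1+E_B^{(i)},\qquad b_4=(E_B)_4,\nonumber\\
&g_1=E'_1+e_1,\qquad g_2=E'_3+e_2,\qquad g_3=E'_2+e_3,\qquad g_4=E'_4+e_4,\qquad z=E_S^{(m)},\nonumber\\
&\delta_e=E_M^{(m)},\qquad \delta_b=E_B^{(m)},\qquad \delta_f=E'^{(m)}+\delta_b,\qquad \delta_g=E'^{(m)}+\delta_e,\qquad \delta_c=C'^{(i)},\nonumber\\
&w_\rho=e_\rho+f_\rho+c_\rho+3(E_S)_\rho+z+(\delta_{\rho1}+\delta_{\rho3})\delta_e,\nonumber\\
&w_0=b_1+c_1+g_1+\delta_c+\delta_g+z+3(E_S)_1+3E_S^{(i)}.
\end{align}
These 29 quantities are constrained only by the seven relations
\begin{equation}\label{con}
\phi_1+\phi_4=\phi_2+\phi_3\quad(\phi=e,f,g,c,w),\qquad e_4+f_4=g_4+b_4,\qquad \delta_e+\delta_f=\delta_g+\delta_b .
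\end{equation}
Evaluating Eq.~\eqref{top} gives Table~\ref{amp}.
In the symmetry limit $z$ and the five $\delta$'s vanish, the numerical subscripts can be dropped, and $b=e+f-g$.

\begin{table}
\caption{Complete first-order amplitudes $\mathcal A_j=\lambda_ja_j/\sqrt{N_j}$ of the $\Bc\to\Bt M$ decays. The letters F, S, D mark CF, SCS, DCS channels, for which $\lambda_j=\cos^2\theta_C$, $\sin\theta_C\cos\theta_C$, $\sin^2\theta_C$.}\label{amp}
\scriptsize
\begin{tabular}{|r|l|c|c|l||r|l|c|c|l|}
\hline\hline
$j$&channel&&$N_j$&$a_j$&$j$&channel&&$N_j$&$a_j$\\\hline
1&$\Lc\to\Delta^{++}K^-$&F&1&$e_1$&29&$\Lc\to\Delta^+K^0$&D&3&$-c_4$\\
2&$\Lc\to\Delta^{++}\pi^-$&S&1&$-e_2$&30&$\Xp\to\Sigma^{*+}K^0$&D&3&$-(e_4+\delta_e)$\\
3&$\Xp\to\Delta^{++}K^-$&S&1&$e_3$&31&$\Xz\to\Sigma^{*0}\Kb$&F&6&$-(g_1-c_1)$\\
4&$\Xp\to\Delta^{++}\pi^-$&D&1&$-e_4$&32&$\Xz\to\Delta^0\Kb$&S&3&$g_3-c_2$\\
5&$\Xz\to\Sigma^{*+}K^-$&F&3&$-g_1$&33&$\Xz\to\Xi^{*0}K^0$&S&3&$g_2-c_3+\delta_g-\delta_c$\\
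6&$\Xz\to\Sigma^{*+}\pi^-$&S&3&$g_2$&34&$\Xz\to\Sigma^{*0}K^0$&D&6&$-(g_4-c_4+\delta_g-\delta_c)$\\
7&$\Xz\to\Delta^+K^-$&S&3&$g_3$&35&$\Lc\to\Sigma^{*+}\pi^0$&F&6&$f_1-c_1$\\
8&$\Xz\to\Delta^+\pi^-$&D&3&$-g_4$&36&$\Lc\to\Delta^+\pi^0$&S&6&$-(f_2-c_2-e_2)$\\
9&$\Xz\to\Omega^-K^+$&F&1&$-(b_1+\delta_b)$&37&$\Xp\to\Sigma^{*+}\pi^0$&S&6&$f_3$\\
10&$\Xz\to\Xi^{*-}\pi^+$&F&3&$-b_1$&38&$\Xp\to\Delta^+\pi^0$&D&6&$-(f_4-e_4)$\\
11&$\Xz\to\Xi^{*-}K^+$&S&3&$b_1+b_4+2\delta_b$&39&$\Xz\to\Xi^{*0}\pi^0$&F&6&$-(b_1-c_1-\delta_c)$\\
12&$\Xz\to\Sigma^{*-}\pi^+$&S&3&$b_1+b_4$&40&$\Xz\to\Sigma^{*0}\pi^0$&S&12&$b_1+b_4-g_2-c_2-\delta_c$\\
13&$\Xz\to\Sigma^{*-}K^+$&D&3&$-(b_4+\delta_b)$&41&$\Xz\to\Delta^0\pi^0$&D&6&$-(b_4-g_4)$\\
14&$\Xz\to\Delta^-\pi^+$&D&1&$-b_4$&42&$\Lc\to\Sigma^{*+}\eta_8$&F&18&$f_1+c_1-2e_1-2\delta_e-2z$\\
15&$\Lc\to\Xi^{*0}K^+$&F&3&$f_1+\delta_f$&43&$\Lc\to\Delta^+\eta_8$&S&18&$-(f_2+c_2+e_2-2z)$\\
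16&$\Lc\to\Sigma^{*0}\pi^+$&F&6&$f_1-c_1$&44&$\Xp\to\Sigma^{*+}\eta_8$&S&18&$f_3-2c_3-2e_3-2\delta_e-2z$\\
17&$\Xp\to\Xi^{*0}\pi^+$&F&3&$-(c_1+\delta_c)$&45&$\Xp\to\Delta^+\eta_8$&D&18&$-(f_4+e_4-2c_4-2z)$\\
18&$\Lc\to\Sigma^{*0}K^+$&S&6&$-(f_2+c_3+\delta_f)$&46&$\Xz\to\Xi^{*0}\eta_8$&F&18&$-(b_1+c_1-2g_1+\delta_c-2\delta_g-2z)$\\
19&$\Lc\to\Delta^0\pi^+$&S&3&$-(f_2-c_2)$&47&$\Xz\to\Sigma^{*0}\eta_8$&S&36&$b_1+b_4+g_2+c_2-2g_3-2c_3$\\
20&$\Xp\to\Xi^{*0}K^+$&S&3&$f_3-c_3+\delta_f-\delta_c$&&&&&$\quad+\delta_c-2\delta_g-4z$\\
21&$\Xp\to\Sigma^{*0}\pi^+$&S&6&$f_3+c_2+\delta_c$&48&$\Xz\to\Delta^0\eta_8$&D&18&$-(b_4+g_4-2c_4-2z)$\\
22&$\Lc\to\Delta^0K^+$&D&3&$c_4$&49&$\Lc\to\Sigma^{*+}\eta_1$&F&9&$w_1$\\
23&$\Xp\to\Sigma^{*0}K^+$&D&6&$-(f_4-c_4+\delta_f-\delta_c)$&50&$\Lc\to\Delta^+\eta_1$&S&9&$-w_2$\\
24&$\Xp\to\Delta^0\pi^+$&D&3&$-f_4$&51&$\Xp\to\Sigma^{*+}\eta_1$&S&9&$w_3$\\
25&$\Lc\to\Delta^+\Kb$&F&3&$e_1$&52&$\Xp\to\Delta^+\eta_1$&D&9&$-w_4$\\
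26&$\Xp\to\Sigma^{*+}\Kb$&F&3&$c_1$&53&$\Xz\to\Xi^{*0}\eta_1$&F&9&$-w_0$\\
27&$\Lc\to\Sigma^{*+}K^0$&S&3&$-(e_2-c_3+\delta_e)$&54&$\Xz\to\Sigma^{*0}\eta_1$&S&18&$w_0+w_4$\\
28&$\Xp\to\Delta^+\Kb$&S&3&$e_3-c_2$&55&$\Xz\to\Delta^0\eta_1$&D&9&$-w_4$\\
\hline\hline
\end{tabular}
\end{table}

All 22 free parameters can be read back from Table~\ref{amp} with the help of Eq.~\eqref{con}.
Channels 1--14 give $e_\rho$, $g_\rho$, $b_1$, $b_4$ and $\delta_b$.
Channels 22, 26, 28 then give $c_\rho$, and 16, 24, 37 give $f_\rho$.
Channels 15, 17, 30, 45 give $\delta_f$, $\delta_c$, $\delta_e$, $z$, and 49--53 give the $w$'s.
The table therefore spans a 22-dimensional subspace of $V_1$, which by Eq.~\eqref{dn} is all of $V_1$.
The basis is complete and minimal, and the six parameters in Eq.~\eqref{gauge} are redundant.

As an example of the 33 first-order sum rules, the last relation in Eq.~\eqref{con} gives one that contains only CF modes:
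\begin{align}
&2\sqrt3\,\big[\mathcal A(\Lc\to\Xi^{*0}K^+)-\mathcal A(\Xz\to\Sigma^{*+}K^-)\big]+2\big[\mathcal A(\Xz\to\Omega^-K^+)-\mathcal A(\Lc\to\Delta^{++}K^-)\big]\nonumber\\
&\quad=\sqrt6\,\big[\mathcal A(\Lc\to\Sigma^{*+}\pi^0)+\mathcal A(\Xz\to\Xi^{*0}\pi^0)\big]+3\sqrt2\,\big[\mathcal A(\Lc\to\Sigma^{*+}\eta_8)+\mathcal A(\Xz\to\Xi^{*0}\eta_8)\big].
\end{align}

Redundancies among broken topological amplitudes are known from $D$ meson decays \cite{MNS}.
Here two of them survive the KPW conditions.
The ten amplitudes of Ref.~\cite{Wang} are
\begin{equation}\label{kpw}
E_M=-E_B,\qquad E_M^{(a)}=-E_B^{(a)}\ \ (a=i,j,m),\qquad E_M^{(l)},\ E_B^{(l)},\ E'^{(l)},\ C'^{(l)},\ E_S^{(l)},\ L^{(l)},
\end{equation}
with all others zero.
The exchange contraction allowed by the KPW theorem is
\begin{equation}
K[h]=(\Bc)_{ij}\,h^j_l\big(M^l_m\Bt^{i1m}-M^1_m\Bt^{ilm}\big).
\end{equation}
The bracket vanishes for $l=1$, and $(\Bc)_{ij}\Bt^{ijm}=0$.
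With $\Pi=\mathrm{diag}(0,1,1)$ it follows that
\begin{equation}
K[\Pi]=K[\mathbf 1]=(\Bc)_{ij}M^j_m\Bt^{i1m},
\end{equation}
which is the contraction of the loop diagram.
For any $h$ we also have
\begin{equation}\label{id}
Sh+hS-h=\Tra(hS)\,\Pi-(\Tra\,h)(\Pi-S).
\end{equation}
Applying $K$ to Eq.~\eqref{id} with $\Tra\,h=0$ shows that all 55 amplitudes are invariant under
\begin{equation}\label{shift}
\Delta E_M^{(l)}=\Delta E_M^{(j)}=\Delta E_B=\kappa,\qquad
\Delta E_B^{(l)}=\Delta E_B^{(j)}=\Delta E_M=\Delta L^{(l)}=-\kappa,
\end{equation}
for any complex $\kappa$ in each partial wave.\footnote{To check this in Table II of the arXiv version of Ref.~\cite{Wang}, the sign of $L^{(1)}$ in $\Xp\to\Sigma^{*0}\pi^+$ must be reversed. The printed sign disagrees with Table I of that paper and with its relation $\mathcal A(\Xp\to\Sigma^{*0}\pi^+)=\mathcal A(\Xp\to\Sigma^{*+}\pi^0)$.}
This shift preserves Eq.~\eqref{kpw}.
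The choice $\kappa=L^{(l)}$ removes the loop and changes the other parameters only at first order, so it also respects the power counting.
Hence no set of branching fractions and Lee-Yang parameters determines $L^{(l)}$.

CP asymmetries do not lift this degeneracy.
For $\Tra\,h\neq0$, the shift leaves the remainder $-\kappa\,\Tra\,h\,(K[\mathbf 1]-K[S])$.
It is absorbed by the unknown amplitudes proportional to $V_{cb}^*V_{ub}$, once these are also kept through first order.
What can be measured are invariant combinations such as
\begin{equation}
\mathcal A(\Xp\to\Delta^{++}K^-)+\mathcal A(\Lc\to\Delta^{++}\pi^-)=\sin\theta_C\cos\theta_C\,\big(2L^{(l)}+E_M^{(l)}+E_M^{(j)}\big).
\end{equation}
Separating the loop from the exchange terms requires dynamical input.

The second shift compatible with Eq.~\eqref{kpw} is
\begin{equation}
\Delta E'^{(l)}=\Delta E_B^{(i)}=\kappa',\qquad \Delta E_B^{(l)}=\Delta E_M^{(i)}=-\kappa' .
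\end{equation}
In the resulting change of Eq.~\eqref{top}, the terms with $i=1$ or $i=l$ cancel, and the rest is proportional to $\Tra\,h=0$.
The two shifts allow us to set $L^{(l)}=E_M^{(i)}=0$.
The other eight parameters in Eq.~\eqref{kpw} are then fixed in turn by channels 2, 1, 4, 30, 26, 10, 5 and 49.
The ten amplitudes thus span exactly eight dimensions.

\section{Rate sum rules in the linear $SU(3)_F$ breaking}\label{rate}

We absorb the kinematic factors into the $P$- and $D$-wave amplitudes and define
\begin{equation}
R_j=N_j\Gamma_j/\lambda_j^2=|a_j^P|^2+|a_j^D|^2 .
\end{equation}
First-order mass shifts are covariants linear in $S$, so both waves still have the form of Table~\ref{amp}.
The same holds for $\eta$--$\eta'$ mixing when it is counted as first order, in which case $\eta_8$ and $\eta_1$ can be read as $\eta$ and $\eta'$.

Six rate sum rules follow from isospin:
\begin{align}
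&R_1=R_{25},\qquad R_{16}=R_{35},\qquad R_{22}=R_{29},\qquad R_{45}=R_{48},\qquad R_{52}=R_{55},\label{r1}\\
&2R_4+2R_{24}-R_{38}=2R_8+2R_{14}-R_{41}.\label{r2}
\end{align}
Twelve more hold up to second-order corrections:
\begin{align}
&R_1+R_4=R_2+R_3,\qquad R_5+R_8=R_6+R_7,\qquad R_9+R_{14}=R_{10}+R_{13},\label{r3}\\
&R_{11}=2(R_9+R_{13}),\qquad R_{12}=2(R_{10}+R_{14}),\label{r4}\\
&R_{16}+R_{23}=R_{19}+R_{20},\qquad R_{31}+R_{34}=R_{32}+R_{33},\label{r5}\\
&R_{18}+R_{19}+R_{20}+R_{21}=2(R_{15}+R_{17}+R_{22}+R_{24}),\label{r6}\\
&6(R_{25}+R_{26}-R_{27}-R_{28}+R_{29}+R_{30})+3(R_{35}-R_{36}-R_{37}+R_{38})\nonumber\\
&\qquad+R_{42}-R_{43}-R_{44}+R_{45}=0,\label{r7}\\
&6(R_{32}+R_{33})+3(R_{40}-2R_{39}-2R_{41})+R_{47}-2R_{46}-2R_{48}=0,\label{r8}\\
&R_{49}+R_{52}=R_{50}+R_{51},\qquad R_{54}=2(R_{53}+R_{55}).\label{r9}
\end{align}
Eq.~\eqref{r3} and the sum of the two rules in Eq.~\eqref{r4} were found in Ref.~\cite{Wen}.
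The combinations symmetric under $d\leftrightarrow s$, including Eqs.~\eqref{r5}--\eqref{r9}, are of the type protected by the general $U$-spin argument of Ref.~\cite{GGPS}.
Our result is that the list is complete for the full group $SU(3)_F$.
Eq.~\eqref{r9} is formal, since channels 49 and 53 are closed at the physical masses.

A relation $\sum_j\omega_jR_j=0$ holds through first order if and only if
\begin{equation}\label{crit}
\sum_j\omega_jv_ja_j=0\qquad\text{for all }v\in V_0,\ a\in V_1 .
\end{equation}
No complex conjugation is needed, because both spaces have real bases.
The $\eta_1$ channels have their own parameters and can be treated separately.
Their seven $v_j$ are nonzero multiples of $w$, and their $a_j$ span four dimensions.
They therefore obey exactly the three rules listed.

For the other 48 channels, let $[\phi]$ denote the coefficient in Eq.~\eqref{crit} of a parameter $\phi$ of Table~\ref{amp}.
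It is a linear form in the symmetric-limit parameters $e,f,g,c$.
By Eq.~\eqref{con}, Eq.~\eqref{crit} is equivalent to
\begin{align}\label{br}
&[z]=[b_1]=[\delta_c]=0,\qquad [\delta_e]=[\delta_f]=-[\delta_g]=-[\delta_b],\qquad [\phi_1]=-[\phi_2]=-[\phi_3]\quad(\phi=e,f,g,c),\nonumber\\
&[c_4]=[c_1],\qquad [e_4]-[e_1]=[f_4]-[f_1]=[g_1]-[g_4]=-[b_4].
\end{align}
Substitution from Table~\ref{amp} verifies each listed rule.
For the two longest ones, the nonzero coefficients satisfy $[\phi_1]=[\phi_4]=-[\phi_2]=-[\phi_3]$.
Eq.~\eqref{r7} gives $[e_1]=10e-2c-2f$, $[f_1]=4f-2c-2e$ and $[c_1]=10c-2e-2f$.
Eq.~\eqref{r8} gives $[g_1]=4(b+c-2g)$ and $[c_1]=4(b+g-2c)$.

To prove completeness, take any solution of Eq.~\eqref{br}.
Subtract multiples of Eqs.~\eqref{r7}, \eqref{r8}, \eqref{r1}, \eqref{r2}, \eqref{r6}, \eqref{r5}, \eqref{r4} and \eqref{r3}, in this order, so that
\begin{equation}
\omega_j=0\quad\text{for}\quad j=42;\ \ 47;\ \ 25,29,35,48;\ \ 38;\ \ 18;\ \ 20,33;\ \ 11,12;\ \ 3,7,9 .
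\end{equation}
No step disturbs an earlier one, which also shows that these 15 rules are independent.
With $b=e+f-g$, the conditions \eqref{br} then become, successively,
\begin{align}
z:&\quad \omega_{43}(f+c+e)+\omega_{44}(f-2c-2e)+\omega_{45}(f+e-2c)+\omega_{46}(b+c-2g)=0,\nonumber\\
\delta_f,\delta_b:&\quad \omega_{15}f+\omega_{23}(f-c)=-\omega_{13}b,\nonumber\\
\delta_e,\delta_g:&\quad \omega_{27}(e-c)+\omega_{30}e=0,\qquad \omega_{34}(g-c)=0,\nonumber\\
b_1:&\quad \omega_{10}b+\omega_{39}(b-c)+\omega_{40}(2b-g-c)=0,\nonumber\\
\delta_c:&\quad \omega_{17}c+\omega_{21}(f+c)=0,\nonumber\\
e_{1,2,3}:&\quad -\omega_1e=\omega_2e-\omega_{36}(f-c-e)=\omega_{28}(e-c),\nonumber\\
g_{1,2,3}:&\quad -\omega_5g-\omega_{31}(g-c)=\omega_6g=\omega_{32}(g-c),\nonumber\\
f_{1,2,3}:&\quad -\omega_{16}(f-c)=\omega_{19}(f-c)=\omega_{37}f,\nonumber\\
e_4,f_4,g_4,b_4:&\quad \omega_4e=\omega_{24}f=-\omega_8g+\omega_{41}(b-g)=-\omega_{14}b-\omega_{41}(b-g),\nonumber\\
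c_{1,2,3,4}:&\quad \omega_{26}c=\omega_{22}c=0 .
\end{align}
Since $e,f,g,c$ are independent, each line forces all of its weights to vanish.
This accounts for the remaining 33 weights.
There are therefore exactly $15+3=18$ independent linear rate sum rules.

Nonlinear relations among the widths give no further first-order constraint at a generic symmetric point.
The gradient of a smooth relation valid through first order must satisfy Eq.~\eqref{crit} with $v$ equal to the real and imaginary parts of the symmetric $P$- and $D$-wave amplitudes.
Generically, these four vectors span the four-dimensional octet-meson part of $V_0$ and, separately, its one-dimensional $\eta_1$ part.
The gradient is then a combination of the 18 rules.

Eq.~\eqref{crit} also applies to the interference of the two waves.
Each rule therefore remains valid when every $R_j$ is multiplied by the Lee-Yang parameter $\alpha_j$ of its channel, and likewise for $\beta_j$ and $\gamma_j$.
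Apart from the isospin equalities, the shortest rules in the list are those of Eq.~\eqref{r4}, and they need no lifetime ratio.
The first of them reads
\begin{equation}
3\,\mathcal Br(\Xz\to\Xi^{*-}K^+)=2\tan^2\theta_C\,\mathcal Br(\Xz\to\Omega^-K^+)+6\cot^2\theta_C\,\mathcal Br(\Xz\to\Sigma^{*-}K^+).
\end{equation}

\section{Summary}\label{sum}

We have determined the $SU(3)_F$ structure of hadronic charm decay amplitudes at every order in the strange quark mass.
At each order the allowed amplitudes are exactly those allowed by both isospin and $U$-spin, and Eq.~\eqref{count} counts them for any initial and final multiplets.
For the $\Bc\to\Bt M$ decays the numbers are 5, 22, 37 and 41, or 6, 28, 46 and 50 when the terms proportional to $V_{cb}^*V_{ub}$ are kept.
From third order on, only isospin relations remain.

In linear breaking, Table~\ref{amp} is a complete and minimal parametrization that does not use the K\"orner-Pati-Woo theorem.
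The ten amplitudes obtained earlier with that theorem contain eight independent combinations, and the broken quark loop cannot be separated from exchange diagrams by any fit.
Exactly 18 independent rate sum rules are free of first-order breaking.
They test the flavor expansion whether or not the K\"orner-Pati-Woo theorem holds.

\begin{thebibliography}{99}
\bibitem{Geng19} C.~Q.~Geng, C.~W.~Liu, T.~H.~Tsai and Y.~Yu, Phys. Rev. D \textbf{99}, 114022 (2019), arXiv:1904.11271.
\bibitem{Hsiao} Y.~K.~Hsiao \textit{et al.}, Eur. Phys. J. C \textbf{80}, 1067 (2020), arXiv:2006.15291.
\bibitem{Wang} D.~Wang, Phys. Lett. B \textbf{858}, 139039 (2024), arXiv:2408.02015.
\bibitem{Korner} J.~G.~K\"orner, Nucl. Phys. B \textbf{25}, 282 (1971).
\bibitem{PW} J.~C.~Pati and C.~H.~Woo, Phys. Rev. D \textbf{3}, 2920 (1971).
\bibitem{Lai} Y.~X.~Lai and D.~Wang, arXiv:2507.06914.
\bibitem{WLY} D.~Wang, Y.~X.~Lai and F.~S.~Yu, arXiv:2611.27716.
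\bibitem{GR} Y.~Grossman and D.~J.~Robinson, JHEP \textbf{04}, 067 (2013), arXiv:1211.3361.
\bibitem{HJS} G.~Hiller, M.~Jung and S.~Schacht, Phys. Rev. D \textbf{87}, 014024 (2013), arXiv:1211.3734.
\bibitem{MNS} S.~M\"uller, U.~Nierste and S.~Schacht, Phys. Rev. D \textbf{92}, 014004 (2015), arXiv:1503.06759.
\bibitem{Luo} J.~F.~Luo and D.~Wang, arXiv:2301.07443.
\bibitem{GGS} M.~Gavrilova, Y.~Grossman and S.~Schacht, JHEP \textbf{08}, 278 (2022), arXiv:2205.12975.
\bibitem{GS} M.~Gavrilova and S.~Schacht, arXiv:2409.03830.
\bibitem{FlaSR} M.~Gavrilova and L.~Kong, arXiv:2608.26248.
\bibitem{GGPS} M.~Gavrilova, Y.~Grossman, G.~Papiri and S.~Schacht, arXiv:2602.22320.
\bibitem{Wen} S.~J.~Wen and D.~Wang, arXiv:2610.24975.
\bibitem{BBL} G.~Buchalla, A.~J.~Buras and M.~E.~Lautenbacher, Rev. Mod. Phys. \textbf{68}, 1125 (1996).
\bibitem{Geng22} C.~Q.~Geng, X.~N.~Jin and C.~W.~Liu, Phys. Lett. B \textbf{838}, 137736 (2023), arXiv:2210.07211.
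\end{thebibliography}

\end{document}
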